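# A short proof of the classification of parallel complex submanifolds of projective space and of their normal holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A full complex submanifold of $\mathbb P(V)$ with parallel second fundamental form is an open subset of the complex orbit of the isotropy representation of an irreducible Hermitian symmetric space. We give a short elementary proof of this theorem and of Console and Di Scala's computation of the normal holonomy. A one-line trace identity shows that the projection onto the tangent space at a point is a linear function of the projection onto the point itself. The resulting linear map gives the Lie bracket of the symmetric space.

## 1. Introduction

Let $V$ be a finite-dimensional Hermitian vector space, and give $\mathbb P(V)$ the Fubini–Study metric. A complex submanifold is *full* if it lies in no hyperplane. It is *parallel* if its second fundamental form $\alpha$ satisfies $\nabla\alpha=0$. We prove the main theorem of Console and Di Scala [CD, Theorem 1.1]. Completeness is not assumed.

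**Theorem.** *Let $M\subset\mathbb P(V)$ be a connected, full, parallel complex submanifold.*

**(A)** *The space $V$ is the isotropy representation of a compact irreducible Hermitian symmetric space $G/K$, in such a way that $M$ is an open subset of the unique complex $K$-orbit in $\mathbb P(V)$.*

**(B)** *The normal holonomy group of $M$ is connected. It acts on the normal space as the isotropy representation of the space $G'/K'$ in the following table.*

| | $G/K$ | complex orbit | $G'/K'$ |
|---|---|---|---|
| 1 | $E_7/T^1\!\cdot\! E_6$ | $E_6/T^1\!\cdot\! Spin(10)$ | $SO(12)/T^1\!\cdot\! SO(10)$ |
| 2 | $E_6/T^1\!\cdot\! Spin(10)$ | $SO(10)/U(5)$ | $\mathbb CP^5$ |
| 3 | $Sp(n+1)/U(n+1)$ | $\mathbb CP^n$ (Veronese) | $Sp(n)/U(n)$ |
| 4 | $SO(n+2)/T^1\!\cdot\! SO(n)$ | quadric in $\mathbb CP^{n-1}$ | $\mathbb CP^1$ |
| 5 | $SO(2n)/U(n)$ | $Gr_2(\mathbb C^n)$ (Plücker) | $SO(2n-4)/U(n-2)$ |
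| 6 | $Gr_a(\mathbb C^{a+b})$ | $\mathbb CP^{a-1}\times\mathbb CP^{b-1}$ (Segre) | $Gr_{a-1}(\mathbb C^{a+b-2})$ |

In [CD], the entries $\mathbb CP^5$ and $\mathbb CP^1$ are written $U(6)/U(5)$ and $U(2)/U(1)$.

### Previous proofs

- Nakagawa and Takagi [NT] first classified these submanifolds. They used the theory of Kähler immersions of symmetric spaces and curvature computations of Calabi–Vesentini and Borel. Takeuchi [T1] gave a second proof by representation theory.
- Takeuchi [T2] established the direct correspondence with bounded symmetric domains, using the theory of Jordan triple systems.
- Console and Di Scala [CD] used Calabi rigidity, the canonical embeddings, the normal holonomy theorem of Alekseevsky and Di Scala, and a case-by-case comparison of dimensions.
- Ohnita [O] proved (A) by lifting $M$ to the sphere, constructing a canonical connection on the lift, and applying the Olmos–Sánchez characterization of orbits of isotropy representations [OS].
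- Starting from the orbit, Di Scala and Vittone [DV] computed the holonomy uniformly. They used the structure theory of Jordan triple systems and the Heintze–Olmos theorem on the normal holonomy of such orbits [HO].

The most economical earlier route that I know combines [T2] or [O] with [DV].

### What is new

The theorem is known; the contribution is the proof. For $p\in M$, let $P_p$ be the orthogonal projection of $V$ onto the line $p$. Let $H_p$ be the operator equal to $2$ on that line, $1$ on the tangent directions and $0$ on the normal directions. We show that
$$\operatorname{tr}(H_pP_q)=\operatorname{tr}(H_qP_p)\qquad(p,q\in M).$$
It follows at once that $H_p=D(P_p)$ for a single linear map $D$ of $\operatorname{End}V$. Then
$$[x,y]=D(yx^*-xy^*)$$
is the bracket of the required symmetric space.

Up to normalization, $D(xy^*)z$ is the Jordan triple product of $G/K$, the object used in [T2] and [DV]. To my knowledge, this way of obtaining it is new. Since $D$ is defined from all points of $M$ at once, it inherits the symmetries of $M$. The equivariance needed for the Jacobi identity therefore requires no computation with curvature identities.

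The proof uses none of the results listed above. It needs no Jordan theory, no prior extension of $M$ to a complete submanifold, and no separate treatment of products. Apart from linear algebra and the basic definitions of submanifold geometry and symmetric spaces, Sections 2–5 use three textbook facts (see [H], [KN]):

1. A real Lie algebra with negative definite Killing form is the Lie algebra of a compact simply connected group.
2. The centralizer of a torus in a compact connected Lie group is connected.
3. The curvature operators of a connection lie in its holonomy algebra.

Root systems appear only in Section 6, to name the spaces in the table and to prove the converse.

Several ideas are borrowed. Lemma 1 is a form of Strübing's description of geodesics on parallel submanifolds [S]. Lemma 2(a) is the polarization argument familiar from Calabi [C]. Building the Lie algebra directly from the submanifold is in the spirit of Eschenburg and Heintze's proof of Ferus' theorem [EH]. The description of the holonomy in Proposition 4 is that of [CD] and [DV], with a direct proof.

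## 2. Geodesics

Throughout Sections 2–5, $M$ is as in the Theorem. The inner product is linear in its first variable. We write $xy^*$ for the operator $z\mapsto\langle z,y\rangle x$, and $I$ for the identity of $V$.

Each $p\in M$ gives an orthogonal decomposition
$$V=L_p\oplus T_p\oplus N_p,$$
where $L_p$ is the line $p$ and $L_p\oplus T_p$ is the tangent space of the cone over $M$. On these three summands, $P_p$ acts by $(1,0,0)$ and $H_p$ acts by $(2,1,0)$. Both operators are real analytic in $p$. When $p$ is fixed we drop the subscript, and $u$ denotes a unit vector in $L$.

Recall that $T\mathbb P(V)=\operatorname{Hom}(L,L^\perp)$. Its Levi-Civita connection is induced by projecting the ordinary derivative $d$ of $V$-valued functions onto $L$ and $L^\perp$. Let $\nabla$ be the direct sum of the projected connections on the bundles $L$, $T$, $N$ over $M$. Then
$$TM=\operatorname{Hom}(L,T),\qquad \nu M=\operatorname{Hom}(L,N),$$
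and $\nabla$ induces the Levi-Civita and normal connections of $M$.

For $v\in T_pM$, define $E_v\in\operatorname{End}V$ by
$$E_vu=v(u),\qquad E_v\big(w(u)\big)=\alpha(v,w)(u)\quad(w\in T_pM),\qquad E_vN=0 .$$
The Gauss and Weingarten formulas take the form
$$d_v=\nabla_v+A_v,\qquad A_v:=E_v-E_v^*. \tag{1}$$
Indeed, $d_v-\nabla_v$ is skew-Hermitian with zero diagonal blocks. Its block $L\to L^\perp$ is $v$, and its block $T\to N$ is given by the definition of $\alpha$. In particular, $\nabla$-parallel transport along a curve $c$ is the solution $\tau(t)\in U(V)$ of
$$\dot\tau=A_{\dot c}\,\tau,\qquad\tau(0)=I. \tag{2}$$

Since $\alpha$ is symmetric and complex bilinear, $E_v$ is complex linear in $v$, and
$$[E_v,E_w]=0,\qquad [H,E_v]=-E_v,\qquad PE_v=0 .$$
Hence the unitary operators $g_t=e^{itH}$, which commute with $P$ and $H$, satisfy
$$g_tA_vg_t^{-1}=A_{e^{-it}v}. \tag{3}$$

The tensor $A$ is built from $\alpha$ and the $\nabla$-parallel splitting of $V$. So the hypothesis $\nabla\alpha=0$ gives $\nabla A=0$.

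**Lemma 1.** *If $q=\exp_pv$, then $P_q=e^{A_v}P_p\,e^{-A_v}$ and $H_q=e^{A_v}H_p\,e^{-A_v}$.*

*Proof.* Along the geodesic $c(t)=\exp_p tv$, formula (1) gives
$$\tfrac{d}{dt}A_{\dot c}=\nabla_{\dot c}(A_{\dot c})+[A_{\dot c},A_{\dot c}]=0 .$$
By (2), parallel transport from $p$ to $q$ is therefore $e^{A_v}$. It carries $L_p,T_p,N_p$ to $L_q,T_q,N_q$. ∎

**Lemma 2.**

(a) *If $U\subset M$ is open and nonempty, the operators $P_q$ with $q\in U$ span $\operatorname{End}V$.*

(b) *The vectors $E_wE_vu$, with $v,w\in T_pM$, span $N_p$.*

*Proof.* By the identity theorem, every nonempty open subset of $M$ is full.

(a) Suppose $\operatorname{tr}(BP_q)=0$ for all $q\in U$. Let $f(z)=\sum f_az^a$ be a holomorphic lift to $V$ of a local parametrization of $U$. Then
$$0=\langle Bf(z),f(z)\rangle=\sum\langle Bf_a,f_b\rangle z^a\bar z^b,$$
so every $\langle Bf_a,f_b\rangle$ vanishes. The $f_a$ span $V$ by fullness. Hence $B=0$.

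(b) Let $N^1\subset N$ be the span of these vectors. The space $L\oplus T\oplus N^1$ is invariant under every $A_v$. By Lemma 1 it contains $L_q$ for all $q$ near $p$, so it equals $V$. ∎

## 3. The linear map $D$

**Proposition 3.** *There is a unique complex linear map $D:\operatorname{End}V\to\operatorname{End}V$ such that $D(P_p)=H_p$ for all $p\in M$. It has the following properties.*

(a) *$D(B^*)=D(B)^*$.*

(b) *$[C,D(B)]=D([C,B])$ for all $B$ and all $C$ in the image of $D$.*

(c) *At every point, $D(xu^*)=aH+E_v$ if $x=au+v(u)+\xi$ with $a\in\mathbb C$, $v\in T_pM$, $\xi\in N$.*

(d) *$D(xy^*)z=D(zy^*)x$ for all $x,y,z\in V$.*

*Proof.* Fix $p$ and let $q=\exp_pv$. By (3), conjugation by $g_\pi$ fixes $P$ and $H$ and changes the sign of $A_v$. So Lemma 1 gives
$$\operatorname{tr}(H_pP_q)=\operatorname{tr}\big(He^{A_v}Pe^{-A_v}\big)=\operatorname{tr}\big(He^{-A_v}Pe^{A_v}\big)=\operatorname{tr}(H_qP_p). \tag{4}$$
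The outer terms are real analytic in $q$, so they agree for all $q\in M$.

Now suppose $\sum c_jP_{p_j}=0$. By (4), for every $q$,
$$\operatorname{tr}\Big(\sum c_jH_{p_j}\,P_q\Big)=\operatorname{tr}\Big(H_q\sum c_jP_{p_j}\Big)=0 .$$
The $P_q$ span $\operatorname{End}V$, so $\sum c_jH_{p_j}=0$. Thus $D$ exists and is unique.

(a) This holds because all $P_p$ and $H_p$ are Hermitian.

(b) Let $v$ be small, and put $q=\exp_pv$ and $q'=\exp_p(e^{-it}v)$. By (3) and Lemma 1, conjugation by $g_t$ takes $P_q$ to $P_{q'}$ and $H_q$ to $H_{q'}$. These $P_q$ span $\operatorname{End}V$, so $D$ commutes with conjugation by $g_t$. Differentiating in $t$ gives (b) for $C=H_p$. The $H_p$ span the image of $D$.

(c) We have $D(uu^*)=H$ by definition. Differentiating $D(P_q)=H_q$ along a geodesic gives $D([A_v,P])=[A_v,H]$, that is,
$$D(E_vP+PE_v^*)=E_v+E_v^* .$$
Taking the parts that are complex linear in $v$, we get $D(E_vP)=E_v$. Since $E_vP=v(u)u^*$, this is (c) for $x\in T$. It also shows that each $E_w$ lies in the image of $D$. So (b) gives
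$$D(E_wE_vP)=D([E_w,E_vP])=[E_w,E_v]=0 .$$
By Lemma 2(b), $D(\xi u^*)=0$ for all $\xi\in N$.

(d) Both sides are antilinear in $y$, and the lines $L_p$ span $V$. So we may take $y=u$. For $x=au+v(u)+\xi$ and $z=bu+w(u)+\eta$, part (c) gives
$$D(xu^*)z=2ab\,u+a\,w(u)+b\,v(u)+\alpha(v,w)(u).$$
This is symmetric in $x$ and $z$. ∎

## 4. Proof of (A)

**The Lie algebra.** Put $\mathfrak k=D(\mathfrak u(V))$. By Proposition 3(a) and (b), this is a Lie subalgebra of $\mathfrak u(V)$. Extend its bracket to the real vector space $\mathfrak g=\mathfrak k\oplus V$ by
$$[B,x]=-[x,B]=Bx,\qquad [x,y]=D(yx^*-xy^*)\qquad(B\in\mathfrak k,\ x,y\in V).$$

The Jacobi identity is clear when at most one argument lies in $V$. With two arguments in $V$, it is Proposition 3(b). With three, it says that the cyclic sum of $D(yx^*)z-D(xy^*)z$ vanishes. The six terms cancel in pairs by Proposition 3(d).

So $\mathfrak g$ is a Lie algebra, and the map $\sigma$ equal to $1$ on $\mathfrak k$ and $-1$ on $V$ is an automorphism. At every point of $M$, Proposition 3(a) and (c) give
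$$[u,iu]=2iH,\qquad [u,v(u)]=A_v. \tag{5}$$
In particular, $iH$ and $A_v$ lie in $\mathfrak k$.

**Irreducibility.** A complex subspace invariant under $\mathfrak k$ is invariant under every $P_p=\frac12H_p(H_p-I)$. By Lemma 2(a), it is $0$ or $V$.

The operator $D(I)$ commutes with $\mathfrak k$ by Proposition 3(b), so it is scalar. It is nonzero because $\operatorname{tr}D(B)=(2+\dim_{\mathbb C}M)\operatorname{tr}B$, as one checks on the $P_p$. Hence $iI\in\mathfrak k$, and $V$ is also irreducible over $\mathbb R$.

**Compactness.** Let $\kappa$ be the Killing form of $\mathfrak g$. It is $\sigma$-invariant, so $\kappa(\mathfrak k,V)=0$. It is negative definite on $\mathfrak k$, because $\mathfrak k\subset\mathfrak u(V)$ acts by skew-symmetric maps on both $\mathfrak k$ and $V$, and acts faithfully on $V$.

By irreducibility, $\kappa=c\operatorname{Re}\langle\cdot,\cdot\rangle$ on $V$ for some real $c$. Invariance of $\kappa$ gives
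$$\kappa(B,[x,y])=c\operatorname{Re}\langle Bx,y\rangle\qquad(B\in\mathfrak k,\ x,y\in V). \tag{6}$$
Taking $B=iH$, $x=u$, $y=iu$ and using (5), we find $c=\kappa(iH,iH)<0$. So $\kappa$ is negative definite.

Let $G$ be the compact simply connected group with Lie algebra $\mathfrak g$, and let $K$ be the identity component of the fixed group of $\sigma$. Then $G/K$ is a compact symmetric space. Its isotropy representation is $V$, which is irreducible and unitary. Thus $G/K$ is an irreducible Hermitian symmetric space.

**The orbit.** By Lemma 1 and (5), the orbit $Kp$ contains a neighbourhood of $p$ in $M$. Since $M$ is connected, it lies in a single orbit $Y$.

By Proposition 3(d), (a) and (c), for all $x,y\in V$,
$$D(xy^*)u=D(uy^*)x=D(yu^*)^*x\in L\oplus T,$$
because $H$ and every $E_v^*$ take values in $L\oplus T$. Hence $\mathfrak ku\subset L\oplus T$, and so $T_pY=T_pM$. Therefore $M$ is open in $Y$, and $Y$ is complex by homogeneity.

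**Uniqueness.** Let $Y'$ be any complex $K$-orbit. The vector field on $\mathbb P(V)$ induced by $iH$ is tangent to $Y'$, and hence so is the one induced by $H$. As $Y'$ is compact, it is invariant under $e^{tH}$ for all real $t$.

By irreducibility, $Y'$ contains a point $[x]$ with $\langle x,u\rangle\neq0$. Then $e^{tH}[x]\to[u]=p$ as $t\to+\infty$. So $p\in Y'$, and $Y'=Y$. This proves (A). ∎

## 5. The normal holonomy

Fix $p\in M$. Let $K_0$ be the centralizer of $iH$ in $K$, with Lie algebra $\mathfrak k_0$. It is connected, being the centralizer of a torus. It preserves $L$, $T$ and $N$, so it has a representation $\rho$ on $\nu_pM=\operatorname{Hom}(L,N)$. Identify $\nu_pM$ with $N$ by evaluation at $u$. Then
$$\rho(B)=\big(B-\langle Bu,u\rangle I\big)\big|_N\qquad(B\in\mathfrak k_0). \tag{7}$$
Put $\mathfrak k'=[N,N]\subset\mathfrak k$.

**Proposition 4.** *The normal holonomy group $\Phi$ at $p$ is the connected group $\rho(K_0)$. Its Lie algebra is $\mathfrak k'|_N$.*

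*Proof.* *Step 1: $\Phi\subset\rho(K_0)$.* In (2) we have $A_{\dot c}\in\mathfrak k$, so $\nabla$-parallel transport around a loop at $p$ is given by an element of $K$. This element preserves $L$, $T$ and $N$, so it lies in $K_0$.

*Step 2: $\rho(K_0)\subset\Phi$.* Since $d=\nabla+A$ is flat and $\nabla A=0$, the curvature operators of $\nabla$ are $-[A_v,A_w]$. They preserve $L$, $T$ and $N$, so their real span $\mathfrak h$ lies in $\mathfrak k_0$. The normal curvature operators span $\rho(\mathfrak h)$, so $\rho(\mathfrak h)$ lies in the Lie algebra of $\Phi$. It therefore suffices to show that $\rho(B)=0$ for every $B\in\mathfrak k_0$ that is $\kappa$-orthogonal to $\mathfrak h$.

Write $Bu=\lambda u$, with $\lambda\in i\mathbb R$. By (5) and the Jacobi identity, $[B,A_v]=A_w$, where $w(u)=(B-\lambda I)v(u)$. Then
$$\kappa(A_w,A_w)=\kappa(B,[A_v,A_w])=0 .$$
So $B$ commutes with every $A_v$, and hence with every $E_v=\frac12(A_v-iA_{iv})$. By Lemma 2(b), $B=\lambda I$ on $N$. Thus $\rho(B)=0$.

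*Step 3: $\rho(\mathfrak k_0)=\mathfrak k'|_N$.* Since $HN=0$, the Jacobi identity gives $\mathfrak k'\subset\mathfrak k_0$. For $\xi,\eta\in N$, Proposition 3 gives
$$D(\xi\eta^*)u=D(\eta u^*)^*\xi=0 .$$
Hence $\mathfrak k'u=0$, and $\rho(\mathfrak k')=\mathfrak k'|_N$.

By (6), an element of $\mathfrak k_0$ orthogonal to $\mathfrak k'$ vanishes on $N$. So $\mathfrak k_0|_N=\mathfrak k'|_N$. Since $iI\in\mathfrak k_0$, formula (7) now gives
$$\rho(\mathfrak k_0)\subset\mathfrak k_0|_N=\mathfrak k'|_N=\rho(\mathfrak k')\subset\rho(\mathfrak k_0).\qquad∎$$

## 6. The table

It remains to identify the action of $[N,N]$ on $N$. We use the standard labelling of compact irreducible Hermitian symmetric spaces [H, Chapters VIII and X]. The algebra $\mathfrak g$ is simple, and the space is determined by its Dynkin diagram $\Delta$ together with a node $\gamma$ that has coefficient $1$ in the highest root. The isotropy representation is the sum of the root spaces whose roots have $\gamma$-coefficient $1$. Its brackets in $\mathfrak g$ span the isotropy algebra.

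Choose a maximal abelian subalgebra of $\mathfrak k$ containing $iI$ and $iH$. It is maximal abelian in $\mathfrak g$, because the centralizer of $iI$ is $\mathfrak k$. The weights of $V$ are the roots $\beta$ with $\beta(I)=1$, and all other roots have $\beta(I)\in\{0,-1\}$. The line $L$ is the root space of a root $\theta$ with $\theta(H)=2$. The relation $[u,iu]=2iH$ shows that $H$ is the coroot of $\theta$.

Order the roots lexicographically, starting with their values on $I$ and then on $H$. Then $\theta$ is the highest root. Every simple root occurs in $\theta$, and $\theta(I)=1$. So exactly one simple root is nonzero on $I$, and this is the node $\gamma$.

The weights of $N$ are the roots with $\beta(I)=1$ and $\beta(H)=0$. Since $\theta$ is dominant, a positive root vanishes on $H$ exactly when all simple roots in its support are orthogonal to $\theta$. The support of a root is connected. This leads to the following rule.

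> Delete from $\Delta$ the nodes not orthogonal to $\theta$, that is, the neighbours of the extra node in the extended Dynkin diagram. Let $\Delta'$ be the component of what remains that contains $\gamma$. Then the weights of $N$ are exactly the roots of $\Delta'$ with $\gamma$-coefficient $1$.

Thus $N$ is the isotropy representation of the Hermitian symmetric space $G'/K'$ labelled by $(\Delta',\gamma)$, and $[N,N]$ is its isotropy algebra. If $\gamma$ itself is deleted, then $N=0$ and $G'/K'$ is a point.

Up to isomorphism, the possible pairs $(\Delta,\gamma)$ are the following, in Bourbaki's numbering [B, Plates I–IX].

| row | $\Delta$ | $\gamma$ | deleted nodes | $(\Delta',\gamma)$ |
|---|---|---|---|---|
| 1 | $E_7$ | $7$ | $1$ | $D_6$, vector node |
| 2 | $E_6$ | $1$ | $2$ | $A_5$, end node |
| 3 | $C_{n+1}$, $n\ge1$ | $n+1$ | $1$ | $C_n$, last node |
| 4 | that of $\mathfrak{so}(n+2)$, $n\ge5$ | $1$ | $2$ | $A_1$ |
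| 5 | $D_n$, $n\ge5$ | $n$ | $2$ | $D_{n-2}$, spin node |
| 6 | $A_{a+b-1}$, $a,b\ge1$ | $a$ | $1,\ a+b-1$ | $A_{a+b-3}$, node $a-1$ (empty if $a=1$ or $b=1$) |

The cases $n=3,4$ of rows 4 and 5 are covered by $B_2=C_2$, $D_3=A_3$ and triality.

The last column gives exactly the spaces $G'/K'$ in the Theorem. The complex orbit is the orbit of the highest weight line $L$, and the table in the Theorem records its usual name. Together with Proposition 4, this proves (B). ∎

**The converse.** Every row of the table occurs. Start from any pair $(\Delta,\gamma)$, with isotropy representation $V$. Let $u\in V$ be a root vector for the highest root $\theta$, and let $H$ be the coroot of $\theta$. The highest weight orbit $K[u]$ is complex, and it is full by irreducibility.

Every weight $\beta\ne\theta$ of $V$ has $\beta(H)\in\{0,1\}$, and $\theta-\beta$ is a root exactly when $\beta(H)=1$. The tangent space of the cone over the orbit is $\mathfrak k^{\mathbb C}u$, so $H$ acts on $L,T,N$ by $2,1,0$. Hence $e^{i\pi H}$ preserves the orbit and fixes $[u]$. It acts by $-1$ on the tangent space and by $+1$ on the normal space. It preserves $\nabla\alpha$, which has three tangent arguments, so $\nabla\alpha=0$ at $[u]$. By homogeneity, the orbit is parallel.
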